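\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\I}{\mathcal{I}}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\spn}[1]{\langle #1\rangle}
\newcommand*{\diag}{\mathrm{diag}}

\title{The Limits of Semidefinite Programming Techniques\\ for Linear Codes and Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In this paper we determine, up to a constant factor, the value of every fixed level of Lasserre's semidefinite programming hierarchy for the maximum length of a linear code with fixed minimum distance. Over every finite field, this value has the order of the sphere packing bound. In particular, no fixed level proves that caps in $\F_3^n$ have density tending to zero, although their density is exponentially small. We also bound how fast the level must grow before the hierarchy does better, and we characterise the forbidden configurations for which some fixed level gives a vanishing density. Our starting point is an observation on affine caps in Gijswijt's thesis \cite[Section 7.1]{thesis}.

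\subsection{Codes and caps}
A linear code over $\F_q$ has minimum distance at least $d$ when any $d-1$ columns of its parity check matrix are linearly independent. So the maximum length $\Lambda_q(n,d)$ of such a code with \emph{redundancy} $n$ is the maximum size of a subset of $\F_q^n$ without linear dependencies among $d-1$ or fewer vectors. For fixed $q$ and $d\geq 3$, the sphere packing bound reads
\begin{equation}\label{sphere}
\Lambda_q(n,d)=O(q^{n/e}),\qquad e:=\lfloor (d-1)/2\rfloor .
\end{equation}
BCH codes attain this order when $q=2$. For $q\geq 3$ the right order is unknown for most $d$. See Yekhanin and Dumer \cite{YD} for constructions, and Yekhanin \cite{Yek} for recent nonlinear codes.

The case $d=4$ is, up to a constant factor, the problem of finding the maximum size $C_n(q)$ of an \emph{affine cap}: a subset of $\F_q^n$ with no three points on a line. Meshulam \cite{Meshulam} showed that $C_n(3)=O(3^n/n)$. Using the polynomial method of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} proved that for each $q\geq 3$ there is an $\eta=\eta(q)>0$ with
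\begin{equation}\label{EG}
C_n(q)\leq 3q^{(1-\eta)n}\quad\text{for all $n$},
\end{equation}
and that $C_n(3)=O(2.756^n)$. For $d=6$ and odd $q\geq 7$, Haymaker, Tait and Timmons \cite{HTT} deduced from a removal lemma of Conlon, Fox, Sudakov and Zhao \cite{CFSZ} that $\Lambda_q(n,6)=o(q^{n/2})$. Thus (\ref{sphere}) is not always tight.

\subsection{Semidefinite programming bounds}
Many of the best bounds for short codes come from semidefinite programs that count triples \cite{Schrijver,GST} or quadruples \cite{GMS} of words. Since such a program can forbid any small configuration, Gijswijt tried it on caps in $\F_3^n$. He found that the triple bound equals $(3^n+1)/2$, which is almost trivial \cite{thesis}. The triple bound is only the first step of a hierarchy that ends at the true optimum, so the following question remains.
\begin{center}
\emph{Does semidefinite programming give good bounds for caps and linear codes\\ when larger configurations are taken into account?}
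\end{center}

We consider bounds $L_{t,r}$ with two parameters. The rows and columns of the positive semidefinite matrices are indexed by sets of at most $t$ points, and we may condition on any $r$ further points being present or absent. The bound $L_t:=L_{t,0}$ is level $t$ of Lasserre's hierarchy \cite{Lasserre}. The triple bounds are of type $t=r=1$. The bounds $L_{1,r}$ are of the kind studied by Gvozdenovi\'c, Laurent and Vallentin \cite{GLV}, and they refine the matrix cuts of Lov\'asz and Schrijver \cite{LS}.

Lower bounds for Lasserre's hierarchy are known for problems such as linear equations modulo two \cite{Grigoriev} and cliques in random graphs \cite{Barak}. We are not aware of any for caps or for $\Lambda_q(n,d)$ beyond the triple bound.

\subsection{Overview of the paper}
In Section \ref{sec:feasible} we give a general construction of feasible solutions (Theorem \ref{general}). It applies to any class of configurations that is closed under a \emph{doubling} operation.

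In Section \ref{sec:codes} we apply it to linear codes. For all $q$, all $d\geq 3$ and every fixed level $t\geq e$, the bound on $\Lambda_q(n,d)$ is
\begin{equation}
L_t=\Theta(q^{n/e})
\end{equation}
(Theorem \ref{codes}). So no fixed level improves the order in (\ref{sphere}). We also prove a dichotomy for an arbitrary family of forbidden configurations (Theorem \ref{dichotomy}). If some forbidden configuration can be obtained from a single vector by doubling and taking subsets, then a fixed level gives an exponentially small density. Otherwise every fixed level gives a density bounded away from zero.

In Section \ref{sec:caps} we let the parameters grow with $n$. For affine caps we show that
\begin{equation}
L_{t,r}\geq q^n\big/\big(q(t+r+1)\big)^{11(t+1)}
\end{equation}
for all $n,t,r$ (Theorem \ref{caps}). Hence a bound of the form (\ref{EG}) requires $\Omega(n/\log n)$ levels of Lasserre's hierarchy. With $t$ fixed, it requires conditioning on exponentially many points. It also requires exponentially many rounds of matrix cuts (Theorem \ref{cuts}).

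Several ingredients have a history. Flags and their products come from Razborov's flag algebras \cite{Razborov}, and were used for finite vector spaces by Ru\'e and Spiegel \cite{RS}. Doubling is the usual combinatorial form of the Cauchy--Schwarz inequality; compare Conlon and Lee \cite{CL}. Blekherman, Raymond, Singh and Thomas \cite{BRST} studied sums of squares of graph densities through their orders of magnitude, as we do here for vectors. Proposition \ref{strict} uses Lov\'asz's argument that homomorphism counts determine a structure \cite{Lovasz}. Our closed subspaces are modelled on Hrushovski's predimension \cite{Hrushovski}.

\section{Preliminaries}

\subsection{Notation}
We write $N:=q^n$, and $\spn{F}$ for the linear span of $F$. For a statement $P$, the number $[P]$ is $1$ if $P$ holds and $0$ otherwise. We use Schur's theorem that entrywise products of positive semidefinite matrices are positive semidefinite. It implies that the entrywise exponential of a positive semidefinite matrix is positive semidefinite.

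\subsection{Semidefinite programming}
Let $V$ be a finite set, and let $\K$ be a nonempty family of subsets of $V$ that is closed under taking subsets. We work with real polynomials in variables $f_x$ ($x\in V$), modulo the relations $f_x^2=f_x$, and we put $f_S:=\prod_{x\in S}f_x$. A system of numbers $y_S$ defines a linear functional by $y(f_S):=y_S$.

For $t\geq 1$ and $r\geq 0$, let $L_{t,r}$ be the maximum of $\sum_{x\in V}y_{\{x\}}$ over all systems $(y_S)_{|S|\leq 2t+r}$ that satisfy
\begin{equation}\label{sdp}
\begin{array}{rl}
\text{(i)}& y_\emptyset=1,\\[2pt]
\text{(ii)}& y_S=0\text{ if }S\notin\K,\\[2pt]
\text{(iii)}& y\big(f_T\prod_{z\in Z}(1-f_z)\cdot p^2\big)\geq 0\text{ for all $p$ of degree at most $t$}\\[2pt]
&\text{and all disjoint $T,Z\subseteq V$ with $|T|+|Z|\leq r$.}
\end{array}
\end{equation}
Each $A\in\K$ gives the feasible solution $y_S=[S\subseteq A]$. So $L_{t,r}$ is an upper bound on $|A|$. For $r=0$, condition (iii) says that the matrix $M(y):=(y_{I\cup J})_{|I|,|J|\leq t}$ is positive semidefinite. Since $f_T\prod_{z\in Z}(1-f_z)$ equals its own square, we have $L_{t+r}\leq L_{t,r}$.

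Every feasible $y$ satisfies $y(pp')^2\leq y(p^2)y(p'^2)$ for $p,p'$ of degree at most $t$. Taking $p=f_S$ and $p=f_{S'}-f_S$ in (iii), we also find that
\begin{equation}\label{monotone}
0\leq y_S\leq y_{S'}\leq 1\quad\text{if $S'\subseteq S$ and $|S|\leq t$.}
\end{equation}

\subsection{Configurations}
A \emph{configuration} is a finite set $F$ of nonzero vectors in a vector space over $\F_q$. Two configurations are \emph{isomorphic} if a linear bijection between their spans maps one onto the other. A \emph{hereditary class} is a class $\K$ of configurations that is closed under isomorphisms and subsets, and contains a one-element configuration. We write $L_t(\K,n)$ for the bound $L_t$ with $V=\F_q^n\setminus\{0\}$.

Let $\sigma$ be a vector space. A \emph{$\sigma$-flag} is a configuration $F$ with $\sigma\subseteq\spn{F}$. Isomorphisms of $\sigma$-flags must fix $\sigma$ pointwise. For $\sigma$-flags $F,F'$ and a subspace $\rho\subseteq\sigma$, let $F\oplus_\rho F'$ be the union of the images of $F$ and $F'$ in
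\begin{equation}
\big(\spn{F}\oplus\spn{F'}\big)\big/\{(x,-x)\mid x\in\rho\}.
\end{equation}
The two spans meet exactly in $\rho$ there, so
\begin{equation}\label{size}
|F\oplus_\rho F'|=|F|+|F'|-|F\cap F'\cap\rho|.
\end{equation}
If $I,J\subseteq V$ and $\tau=\spn{I}\cap\spn{J}$, then $I\cup J$ is isomorphic to $I\oplus_\tau J$. We call $F\oplus_\sigma F$ the \emph{double} of $F$ over $\sigma$.

Let $0\leq\theta\leq 1$. A subspace $\sigma\subseteq\spn{F}$ is \emph{$\theta$-closed} in $F$ if
\begin{equation}\label{closed}
\dim\sigma'-\dim\sigma>\theta\,\big(|F\cap\sigma'|-|F\cap\sigma|\big)\quad\text{whenever }\sigma\subsetneq\sigma'\subseteq\spn{F}.
\end{equation}
Every subspace is $0$-closed. A hereditary class $\K$ is \emph{$\theta$-stable} if $F\oplus_\sigma F\in\K$ whenever $F\in\K$ and $\sigma$ is $\theta$-closed in $F$.

\section{Feasible solutions from doubling}\label{sec:feasible}
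In this section we show that a $\theta$-stable class has feasible solutions of density about $N^{-\theta}$. The idea is to give doubles a much larger weight than all other unions. After a change of basis the matrix $M(y)$ is then dominated by its diagonal, and setting the forbidden entries to zero does no harm. Throughout the section, $q$ and $t$ are fixed and all flags have at most $t$ elements.

\subsection{A weight function}
Let $B$ be a uniformly random subset of $\F_q^{t+1}$. For a configuration $S$, let $\phi:\spn{S}\to\F_q^{t+1}$ be a uniformly random linear map, independent of $B$, and define
\begin{equation}
\Psi(S):=\Pr[\phi(S)\subseteq B].
\end{equation}

\begin{proposition}\label{strict}
There is a $\gamma=\gamma(q,t)>0$ such that for all $\sigma$-flags $F,F'$ and all subspaces $\rho\subseteq\sigma$,
\begin{equation}\label{gap}
\Psi(F\oplus_\rho F')\leq\tfrac12\Psi(F\oplus_\sigma F)+\tfrac12\Psi(F'\oplus_\sigma F')-\gamma,
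\end{equation}
unless $\rho=\sigma$ and $F,F'$ are isomorphic $\sigma$-flags.
\end{proposition}
\begin{proof}
Up to isomorphism there are finitely many cases. So it suffices to prove strict inequality with $\gamma=0$.

For a linear map $\psi:\sigma\to\F_q^{t+1}$, let $g_{F,\rho}(B,\psi)$ be the probability that $\phi(F)\subseteq B$, where $\phi$ is uniform among the linear maps on $\spn{F}$ that agree with $\psi$ on $\rho$. We view $g_{F,\rho}$ as a function of a uniformly random pair $(B,\psi)$. A linear map on the span of $F\oplus_\rho F'$ is a pair of linear maps on $\spn{F}$ and $\spn{F'}$ that agree on $\rho$. Hence
\begin{equation}
\Psi(F\oplus_\rho F')=\Ex\,[g_{F,\rho}\,g_{F',\rho}].
\end{equation}
Moreover, $g_{F,\rho}$ is the conditional expectation of $g_{F,\sigma}$ given $B$ and $\psi|_\rho$. It follows that
\begin{equation}
2\,\Ex[g_{F,\rho}\,g_{F',\rho}]\leq\Ex[g_{F,\rho}^2]+\Ex[g_{F',\rho}^2]\leq\Ex[g_{F,\sigma}^2]+\Ex[g_{F',\sigma}^2].
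\end{equation}
Suppose that equality holds throughout. Then $g_{F,\sigma}=g_{F,\rho}=g_{F',\rho}=g_{F',\sigma}$. Fix an injective linear map $\phi_0:\spn{F}\to\F_q^{t+1}$, and put $B_0:=\phi_0(F)$ and $\psi_0:=\phi_0|_\sigma$. Note that $g_{F,\sigma}(B_0,\psi_0)>0$ and $\spn{B_0}\neq\F_q^{t+1}$.

If $\rho\neq\sigma$, choose $\psi$ that agrees with $\psi_0$ on $\rho$ and has $\psi(\sigma)\not\subseteq\spn{B_0}$. Since $\sigma\subseteq\spn{F}$, no extension of $\psi$ maps $F$ into $B_0$. So $g_{F,\sigma}(B_0,\psi)=0$, which contradicts $g_{F,\sigma}=g_{F,\rho}$. Hence $\rho=\sigma$.

Finally, $g_{F,\sigma}(B,\psi_0)=g_{F',\sigma}(B,\psi_0)$ for every $B$. By inclusion--exclusion, the images of $F$ and of $F'$ under random extensions of $\psi_0$ have the same distribution. So some extension $\phi'$ of $\psi_0$ has $\phi'(F')=B_0$. Then $\phi_0^{-1}\phi':\spn{F'}\to\spn{F}$ is surjective, fixes $\sigma$, and maps $F'$ onto $F$. By symmetry the two spans have equal dimension, so this map is an isomorphism of $\sigma$-flags.
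\end{proof}

\subsection{The solution}
Let $\mu$ be the M\"obius function of the lattice of subspaces. Choose $C=C(q,t)$ such that for every space $\sigma$ of dimension at most $t$, each of the following is at most $C$: the number of subspaces of $\sigma$, the sum $\sum_{\rho\subseteq\sigma}|\mu(\rho,\sigma)|$, and the number of isomorphism classes of $\sigma$-flags. Define $W>0$ and $0<c<1$ by
\begin{equation}\label{constants}
C^2\exp(-\gamma W)=\tfrac12,\qquad c\,C^2\exp(W)=\tfrac12 .
\end{equation}
Let $\K$ be a $\theta$-stable class and put $\alpha:=cN^{-\theta}$. For a configuration $S$ we define
\begin{equation}\label{solution}
w(S):=\alpha^{|S|}\exp\big(W(\Psi(S)-1)\big),\qquad y_S:=[S\in\K]\cdot w(S).
\end{equation}
Conditions (i) and (ii) of (\ref{sdp}) clearly hold.

To prove (iii), fix real numbers $u_I$ for $I\subseteq V$, $|I|\leq t$. The row of $M(y)$ indexed by $I$ is zero when $I\notin\K$, so we may assume that $u_I=0$ for such $I$. Below, $\sigma$ ranges over the subspaces of $\F_q^n$ of dimension at most $t$, and $F$ over the isomorphism classes of $\sigma$-flags in $\K$. Define
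\begin{equation}
\Delta(F,\sigma):=w(F\oplus_\sigma F),\qquad U(F,\sigma):=\sum_I u_I,
\end{equation}
where the sum is over all $I$ with $\sigma\subseteq\spn{I}$ that are isomorphic to $F$ as $\sigma$-flags. Let
\begin{equation}
Q:=\sum_{\sigma,F}\Delta(F,\sigma)\,U(F,\sigma)^2 .
\end{equation}
Call the pair $(F,\sigma)$ \emph{bad} if $F\oplus_\sigma F\notin\K$, and let $Q'$ be the part of this sum that comes from bad pairs.

\begin{proposition}\label{diagonal}
We have $u^{\mathsf T}M(y)u\geq\frac12Q-Q'$.
\end{proposition}
\begin{proof}
For $\sigma$-flags $F,F'$, put
\begin{equation}
G_\sigma(F,F'):=\sum_{\rho\subseteq\sigma}\mu(\rho,\sigma)\,y_{F\oplus_\rho F'} .
\end{equation}
This depends only on the isomorphism classes of the two flags. Let $I,J\subseteq V$ and $\tau:=\spn{I}\cap\spn{J}$. M\"obius inversion gives $y_{I\cup J}=y_{I\oplus_\tau J}=\sum_{\sigma\subseteq\tau}G_\sigma(I,J)$. Hence
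\begin{equation}\label{expansion}
u^{\mathsf T}M(y)u=\sum_\sigma\sum_{F,F'}\sum_{\rho\subseteq\sigma}\mu(\rho,\sigma)\,y_{F\oplus_\rho F'}\,U(F,\sigma)U(F',\sigma).
\end{equation}
The terms with $\rho=\sigma$ and $F=F'$ add up to $Q-Q'$.

Consider any other term. By (\ref{size}) we have $2|F\oplus_\rho F'|\geq|F\oplus_\sigma F|+|F'\oplus_\sigma F'|$. Since $\alpha\leq 1$, Proposition \ref{strict} gives
\begin{equation}
0\leq y_{F\oplus_\rho F'}\leq\exp(-\gamma W)\sqrt{\Delta(F,\sigma)\Delta(F',\sigma)} .
\end{equation}
So for fixed $\sigma$, the total absolute value of these terms is at most
\begin{equation}
C\exp(-\gamma W)\Big(\sum_F\sqrt{\Delta(F,\sigma)}\,|U(F,\sigma)|\Big)^2\leq C^2\exp(-\gamma W)\sum_F\Delta(F,\sigma)U(F,\sigma)^2 .
\end{equation}
Summing over $\sigma$ and using (\ref{constants}), we obtain at most $\frac12Q$.
\end{proof}

\begin{proposition}\label{bad}
We have $Q'\leq\frac12Q$.
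\end{proposition}
\begin{proof}
Let $(F,\sigma)$ be bad. As $\K$ is $\theta$-stable, $\sigma$ is not $\theta$-closed in $F$. So there are integers $a,b\geq 1$ with $a\leq\theta b$, and a number $\nu\geq 1$ of subspaces $\sigma'$ between $\sigma$ and $\spn{F}$, such that
\begin{equation}\label{ab}
\dim\sigma'=\dim\sigma+a,\qquad |F\cap\sigma'|=|F\cap\sigma|+b.
\end{equation}
Every $I$ that is isomorphic to $F$ as a $\sigma$-flag has exactly $\nu$ such subspaces. Therefore
\begin{equation}\label{refine}
\nu\,U(F,\sigma)=\sum_{(F',\sigma')}U(F',\sigma').
\end{equation}
Here $\sigma'$ ranges over the subspaces of $\F_q^n$ of dimension $\dim\sigma+a$ that contain $\sigma$, and $F'$ over the classes of $\sigma'$-flags that are isomorphic to $F$ as $\sigma$-flags and have $|F'\cap\sigma'|=|F\cap\sigma|+b$. The sum has at most $CN^a$ terms.

For each of these terms, $|F\oplus_\sigma F|=|F'\oplus_{\sigma'}F'|+b$. Since $0\leq\Psi\leq 1$, it follows that $\Delta(F,\sigma)\leq\alpha^b\exp(W)\Delta(F',\sigma')$. Also $N^a\alpha^b=c^bN^{a-\theta b}\leq c$. Applying the Cauchy--Schwarz inequality to (\ref{refine}), we get
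\begin{equation}
\Delta(F,\sigma)U(F,\sigma)^2\leq c\,C\exp(W)\sum_{(F',\sigma')}\Delta(F',\sigma')U(F',\sigma')^2 .
\end{equation}
Now sum over all bad pairs. A pair $(F',\sigma')$ occurs at most once for each subspace $\sigma\subseteq\sigma'$, because $F'$ and $\sigma$ determine $F$. Hence $Q'\leq c\,C^2\exp(W)Q=\frac12Q$.
\end{proof}

Together, the two propositions give the main result of this section.

\begin{theorem}\label{general}
For all $q$ and $t$ there is a $\delta=\delta(q,t)>0$ such that
\begin{equation}
L_t(\K,n)\geq\delta\,q^{(1-\theta)n}
\end{equation}
for every $n\geq 1$, every $\theta\in[0,1]$ and every $\theta$-stable class $\K$.
\end{theorem}
\begin{proof}
By Propositions \ref{diagonal} and \ref{bad}, the solution (\ref{solution}) is feasible. Its value is at least $(N-1)\alpha\exp(-W)\geq\frac12c\exp(-W)N^{1-\theta}$.
\end{proof}

The solution (\ref{solution}) is nonnegative and invariant under $\mathrm{GL}_n(\F_q)$. Restricting it to an affine hyperplane that misses $0$, or to one vector on each line through $0$, loses at most a factor $q$. So the theorem also applies to the affine and projective versions of the program.

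\section{Linear codes and other forbidden configurations}\label{sec:codes}
We now verify stability in a number of cases. The following observation will be used twice.

\begin{proposition}\label{independent}
Let $e\geq 1$ be an integer, and let $\sigma$ be $(1-1/e)$-closed in $F$. Then every set $X\subseteq F\setminus\sigma$ of at most $e$ vectors is linearly independent modulo $\sigma$.
\end{proposition}
\begin{proof}
Otherwise $\sigma':=\sigma+\spn{X}$ strictly contains $\sigma$, and $\dim\sigma'-\dim\sigma\leq|X|-1\leq(1-1/e)|X|$. Since $X\subseteq(F\cap\sigma')\setminus\sigma$, this contradicts (\ref{closed}).
\end{proof}

\subsection{Linear codes}
Let $d\geq 3$ and $e:=\lfloor(d-1)/2\rfloor$. Let $\K_d$ be the class of configurations in which any $d-1$ or fewer vectors are linearly independent. Then $\Lambda_q(n,d)\leq L_t(\K_d,n)$.

\begin{proposition}\label{codestable}
The class $\K_d$ is $(1-1/e)$-stable.
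\end{proposition}
\begin{proof}
Let $F\in\K_d$ and let $\sigma$ be $(1-1/e)$-closed in $F$. Suppose that $F\oplus_\sigma F$ has a dependency, with nonzero coefficients, among at most $d-1\leq 2e+1$ vectors. Let $X$ and $X'$ be the sets of those vectors that lie outside $\sigma$ in the first and in the second copy of $F$. Both are nonempty, since each copy belongs to $\K_d$. We may assume that $|X|\leq e$. The part of the dependency supported on $X$ lies in the spans of both copies, and hence in $\sigma$. This contradicts Proposition \ref{independent}.
\end{proof}

\begin{theorem}\label{codes}
For all $q$, $n$, $d\geq 3$ and $t\geq e$,
\begin{equation}
\delta(q,t)\,q^{n/e}\leq L_t(\K_d,n)\leq\max\big\{e^2,\ (2\,e!\,q^n)^{1/e}\big\}.
\end{equation}
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{general} and Proposition \ref{codestable}.

The upper bound is the sphere packing argument. Let $y$ be feasible. For $z\in\F_q^n$, let $p_z$ be the sum of the $f_I$ over all sets $I$ of $e$ vectors with sum $z$. If $I\neq J$ are two such sets, then $I\cup J\notin\K_d$. So $y(p_z)=y(p_z^2)\geq y(p_z)^2$, and hence $y(p_z)\leq 1$. Summing over $z$ gives $\sum_{|I|=e}y_I\leq N$.

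Put $P:=\sum_xf_x$ and $m_j:=y(P^j)$. Separating the $e$-tuples with a repeated entry, and using (\ref{monotone}), we get
\begin{equation}\label{moments}
m_e\leq e!\,N+\tbinom e2m_{e-1}.
\end{equation}
The quadratic forms $y(p^2)$ and $y(Pp^2)=\sum_xy((f_xp)^2)$ are positive semidefinite in degrees at most $t$ and $t-1$, respectively. Applying them to powers of $P$ gives $m_j^2\leq m_{j-1}m_{j+1}$ for $1\leq j<e$. Suppose that $m_1\geq e^2$. Then $m_j\geq m_1m_{j-1}$ for $1\leq j\leq e$. So (\ref{moments}) gives $m_e\leq e!\,N+\frac12m_e$, and hence $m_1^e\leq m_e\leq 2\,e!\,N$.
\end{proof}

For $d=4$ and $q\geq 3$, the ratio between $L_t(\K_d,n)$ and $\Lambda_q(n,d)$ is therefore exponential in $n$ at every fixed level, by (\ref{EG}). For $d=6$ and odd $q\geq 7$ it is unbounded, by \cite{HTT}.

\subsection{Linear equations}
Consider an equation $c_1x_1+\cdots+c_kx_k=0$ with nonzero coefficients in $\F_q$ that sum to zero. Following Ruzsa \cite{Ruzsa}, a solution is \emph{trivial} if for every vector $x$, the coefficients $c_i$ with $x_i=x$ sum to zero. The \emph{genus} $g$ is the largest number of parts in a partition of the coefficients into parts with sum zero. Ruzsa's counting argument bounds the size of a set with only trivial solutions by $O(N^{1/g})$. No fixed level improves this order.

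\begin{proposition}
The class $\K$ of configurations with only trivial solutions is $(1-1/g)$-stable. Hence $L_t(\K,n)\geq\delta(q,t)\,q^{n/g}$.
\end{proposition}
\begin{proof}
Let $F\in\K$, let $\sigma$ be $(1-1/g)$-closed in $F$, and take a solution in $F\oplus_\sigma F$. The linear map that identifies the two copies sends it to a solution in $F$. That solution is trivial, so it takes at most $g$ values. The values in $\sigma$ have total coefficient zero. For each value $x\notin\sigma$, let $c(x)$ be the total coefficient of the first copy of $x$. The second copy then has total coefficient $-c(x)$. So the equation says that $\sum_xc(x)x$ is the same vector in both copies, that is, it lies in $\sigma$. By Proposition \ref{independent} all $c(x)$ vanish, and the solution is trivial.
\end{proof}

\subsection{A dichotomy}
Let $\mathcal R$ be the smallest hereditary class that is closed under all doublings. Its members are the configurations obtained from a single vector by repeatedly doubling and taking subsets.

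\begin{theorem}\label{dichotomy}
Let $\K$ be a hereditary class.
\begin{enumerate}
\item[\textup{(i)}] If $\mathcal R\subseteq\K$, then $L_t(\K,n)\geq\delta(q,t)\,q^n$ for all $t$ and $n$.
\item[\textup{(ii)}] If $\mathcal R\not\subseteq\K$, then there are $t$ and $\epsilon>0$ such that $L_t(\K,n)=O(q^{(1-\epsilon)n})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\mathcal R$ is $0$-stable, and $L_t(\K,n)\geq L_t(\mathcal R,n)$ when $\mathcal R\subseteq\K$. So (i) follows from Theorem \ref{general}.

For (ii), take $S\in\mathcal R\setminus\K$. Suppose that $S$ is obtained using $j$ doublings, and that all configurations along the way have at most $t$ elements. Let $y$ be an optimal solution, and put $y_I:=0$ whenever $0\in I$. For a configuration $F$, define $D(F):=\Ex\,y_{\phi(F)}$, where $\phi:\spn{F}\to\F_q^n$ is a uniformly random linear map. For a single vector, $D$ equals $L_t(\K,n)/N$. By (\ref{monotone}), passing to a subset does not decrease $D$.

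For a linear map $\psi:\sigma\to\F_q^n$, let $p_\psi$ be the average of $f_{\phi(F)}$ over all $\phi$ that extend $\psi$. Then
\begin{equation}
D(F\oplus_\sigma F)=\Ex_\psi\,y(p_\psi^2)\geq\Ex_\psi\,y(p_\psi)^2\geq D(F)^2 .
\end{equation}
Hence $D(S)\geq(L_t(\K,n)/N)^{2^j}$. On the other hand, $y_{\phi(S)}=0$ when $\phi$ is injective, so $D(S)\leq q^{\dim\spn{S}}/N$. This proves (ii) with $\epsilon=2^{-j}$.
\end{proof}

\section{Bounds for affine caps}\label{sec:caps}
The constant in Theorem \ref{general} decreases very quickly with $t$. For caps we give a second, explicit solution that has a much better dependence on $t$ and allows conditioning on many points. In this section $q\geq 3$, $V=\F_q^n$ is the whole affine space, and $\K$ is the family of affine caps.

\subsection{Random hyperplanes}
Let $H:=\{x\in V\mid\xi\cdot x=c\}$, where $(\xi,c)\in\F_q^n\times\F_q$ is uniformly random. For $S\subseteq V$ define
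\begin{equation}
\Phi(S):=\Ex\,\frac{1}{1+|S\cap H|}=\Ex\int_0^1(1-\tau)^{|S\cap H|}\,d\tau .
\end{equation}
Then $\Phi(\emptyset)=1$ and $\Phi(\{x\})=1-\frac1{2q}$. For $z\in V$, let $\kappa_S(z)$ be the number of two-element subsets of $S$ whose line contains $z$. Fix an integer $m\geq 1$ and put
\begin{equation}
\lambda:=q^2(m+1)^5,\qquad\epsilon:=16/\lambda^2 .
\end{equation}

\begin{proposition}\label{slack}
The matrix
\begin{equation}
\Big(\Phi(I\cup J)-\epsilon\sum_{z\in V}\kappa_I(z)\kappa_J(z)\Big)_{|I|,|J|\leq m}
\end{equation}
is positive semidefinite.
\end{proposition}
\begin{proof}
Fix real numbers $u_I$ and put $p_H(\tau):=\sum_Iu_I(1-\tau)^{|I\cap H|}$. Given $H$ and $\tau$, let $B$ be obtained from $V$ by deleting each point of $H$ independently with probability $\tau$. Then $\Pr[S\subseteq B]=(1-\tau)^{|S\cap H|}$. The random variable $\sum_Iu_I[I\subseteq B]$ has mean $p_H(\tau)$, and its second moment is at least the square of its mean. Averaging over $H$ and $\tau$ gives
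\begin{equation}\label{step1}
\sum_{I,J}u_Iu_J\Phi(I\cup J)\geq\Ex\int_0^1p_H(\tau)^2\,d\tau .
\end{equation}

The polynomial $p_H$ has degree at most $m$, and its coefficient of $\tau^2$ is
\begin{equation}
h(\xi,c):=\sum_Iu_I\binom{|I\cap H|}{2}.
\end{equation}
The shifted Legendre polynomials $\sum_k(-1)^{j-k}\binom jk\binom{j+k}k\tau^k$ are orthogonal on $[0,1]$, with squared norm $1/(2j+1)$. For $j\leq m$, their coefficient of $\tau^2$ is at most $(m+1)^4/4$ in absolute value. We expand $p_H$ in this basis and use the Cauchy--Schwarz inequality with $\sum_{j\leq m}(2j+1)=(m+1)^2$. This gives
\begin{equation}\label{step2}
h(\xi,c)^2\leq\frac{(m+1)^{10}}{16}\int_0^1p_H(\tau)^2\,d\tau .
\end{equation}

Let $\chi$ be a nontrivial additive character of $\F_q$. The functions $(\xi,c)\mapsto\chi(\xi\cdot z-c)$, $z\in V$, are orthonormal. We have $[x\in H]=q^{-1}\sum_{s\in\F_q}\chi(s(\xi\cdot x-c))$. So for $x\neq x'$,
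\begin{equation}
\Ex\Big([x,x'\in H]\,\overline{\chi(\xi\cdot z-c)}\Big)=q^{-2}\,\big|\{(s,s')\mid s+s'=1,\ sx+s'x'=z\}\big| .
\end{equation}
This is $q^{-2}$ if $z$ lies on the line through $x$ and $x'$, and $0$ otherwise. Bessel's inequality now gives
\begin{equation}\label{step3}
\Ex\,h^2\geq q^{-4}\sum_{z}\Big(\sum_Iu_I\kappa_I(z)\Big)^2 .
\end{equation}
The proposition follows by combining (\ref{step1}), (\ref{step2}) and (\ref{step3}).
\end{proof}

We will spend the margin in Proposition \ref{slack} one point $z$ at a time, by means of the following matrices.

\begin{proposition}\label{local}
Let $s\geq 1$ be an integer and $\beta\geq\lambda^{2s}$. Let $\I$ be a finite set, partitioned into $\I_0$ and $\I_1$. Let $k_I$ ($I\in\I$) be real numbers with $k_I\in\{0,1,\ldots,s\}$ for $I\in\I_0$. Then the symmetric matrix $A$ given by
\begin{equation}
A_{I,J}:=\begin{cases}
\exp(\epsilon k_Ik_J)&\text{if $I,J\in\I_0$,}\\
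[k_I=0]&\text{if $I\in\I_0$, $J\in\I_1$,}\\
\beta\exp(\epsilon k_Ik_J)&\text{if $I,J\in\I_1$}
\end{cases}
\end{equation}
is positive semidefinite.
\end{proposition}
\begin{proof}
Write $\prod_{i=1}^s(1-k/i)=\sum_{j=0}^sc_jk^j$, and put $c_j:=0$ for $j>s$. Then $|c_j|\leq\binom sj/j!$. Define vectors in $\ell^2$ by
\begin{equation}
v_I:=\big(k_I^j\sqrt{\epsilon^j/j!}\,\big)_{j\geq 0}\quad(I\in\I_0),\qquad v:=\big(c_j\sqrt{j!/\epsilon^j}\,\big)_{j\geq 0},
\end{equation}
and put $v_J:=v$ for $J\in\I_1$. The Gram matrix of the $v_I$ agrees with $A$ outside the block $\I_1\times\I_1$. Moreover,
\begin{equation}
\|v\|^2\leq\sum_{j=0}^s\binom sj^2\epsilon^{-j}\leq(1+\epsilon^{-1/2})^{2s}=(1+\lambda/4)^{2s}\leq\beta .
\end{equation}
On the block $\I_1\times\I_1$, the difference between $A$ and the Gram matrix is
\begin{equation}
(\beta-\|v\|^2)+\beta\sum_{j\geq 1}\frac{\epsilon^j}{j!}\,k_I^jk_J^j,
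\end{equation}
which is positive semidefinite.
\end{proof}

\subsection{Semidefinite programming bound}
Given positive weights $a_x$ ($x\in V$), put $a_S:=\prod_{x\in S}a_x$ and
\begin{equation}\label{capsolution}
y_S:=[S\text{ is a cap}]\cdot a_S\cdot\exp(\Phi(S)-1).
\end{equation}

\begin{proposition}\label{rooted}
Let $s\geq 1$ and suppose that $a_x\leq\lambda^{-2s}$ for all $x$. Then $y(f_Tp^2)\geq 0$ for every set $T$ and every polynomial $p$ with $\deg p\leq s$ and $|T|+\deg p\leq m$.
\end{proposition}
\begin{proof}
We may assume that $T$ is a cap. Let $\I$ be the collection of sets $I\subseteq V\setminus T$ with $|I|\leq\deg p$ for which $T\cup I$ is a cap. It suffices to show that $(y_{T\cup I\cup J})_{I,J\in\I}$ is positive semidefinite, since any other row is zero or repeats one of these. Write $k_I(z):=\kappa_{T\cup I}(z)$.

For each $z\in V$ we define a positive semidefinite $\I\times\I$ matrix $A^z$. If no member of $\I$ contains $z$, let $A^z_{I,J}:=\exp(\epsilon k_I(z)k_J(z))$. Otherwise $z\notin T$ and $\kappa_T(z)=0$. In that case let $A^z$ be the matrix of Proposition \ref{local}, with
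\begin{equation}
\I_1:=\{I\in\I\mid z\in I\},\qquad k_I:=k_I(z),\qquad\beta:=1/a_z .
\end{equation}
We must check that $k_I(z)\leq s$ when $z\notin I$. The pairs counted by $k_I(z)$ are disjoint, because $T\cup I$ is a cap that does not contain $z$. Each of them meets $I$, because $\kappa_T(z)=0$. So there are at most $|I|\leq s$ of them.

Among three collinear points of $T\cup I\cup J$, two lie in the same one of the caps $T\cup I$ and $T\cup J$, and the third lies outside that cap. Hence $T\cup I\cup J$ fails to be a cap exactly when $k_I(z)>0$ for some $z\in J\setminus I$, or $k_J(z)>0$ for some $z\in I\setminus J$. It follows that
\begin{equation}
\prod_{z\in V}A^z_{I,J}=[T\cup I\cup J\text{ is a cap}]\cdot a_{I\cap J}^{-1}\cdot\exp\Big(\epsilon\sum_zk_I(z)k_J(z)\Big).
\end{equation}
Therefore
\begin{equation}
y_{T\cup I\cup J}=\frac{a_T}{\exp(1)}\cdot a_Ia_J\cdot\exp\Big(\Phi(T\cup I\cup J)-\epsilon\sum_zk_I(z)k_J(z)\Big)\cdot\prod_{z\in V}A^z_{I,J}.
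\end{equation}
The matrix inside the exponential is positive semidefinite, by Proposition \ref{slack} applied to the sets $T\cup I$. So the right-hand side is an entrywise product of positive semidefinite matrices.
\end{proof}

\begin{theorem}\label{caps}
For affine caps in $\F_q^n$ with $q\geq 3$, and for all $t\geq 1$ and $r\geq 0$,
\begin{equation}\label{lower}
L_{t,r}\geq\frac{q^n}{\big(q(t+r+1)\big)^{11(t+1)}} .
\end{equation}
If $1\leq r\leq q^n$, then also $L_{t,r}\leq 3q^n(q/r)^{\eta}$, with $\eta$ as in \textup{(\ref{EG})}.
\end{theorem}
\begin{proof}
Put $m:=t+r$ and $s:=t+1$. Let $y$ be given by (\ref{capsolution}), with all weights equal to $a:=\lambda^{-2s}/m$. Conditions (i) and (ii) of (\ref{sdp}) hold. The value of $y$ is $q^na\exp(-\frac1{2q})$, which is at least the right-hand side of (\ref{lower}).

To check (iii), take $T$, $Z$ and $p$ as in (\ref{sdp}). Substituting $f_x=1$ for $x\in T$ and $f_z=0$ for $z\in Z$, we may assume that $p$ does not involve these variables. For $X\subseteq Z$ put $b_X:=y(f_{T\cup X}\,p^2)$. By Proposition \ref{rooted}, $b_X\geq 0$.

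Let $z\in Z\setminus X$, and let $y'$ be defined like $y$, but with weight $ma$ at $z$. We apply Proposition \ref{rooted} to $y'$, the set $T\cup X$ of size at most $r-1$, and the polynomial $(1-f_z)p$. This gives
\begin{equation}
0\leq y'\big(f_{T\cup X}(1-f_z)p^2\big)=b_X-m\,b_{X\cup\{z\}} .
\end{equation}
Every odd subset of $Z$ is obtained by adding a point to an even subset. Hence
\begin{equation}
\sum_{|X|\text{ odd}}b_X\leq\sum_{|X|\text{ even}}\ \sum_{z\in Z\setminus X}b_{X\cup\{z\}}\leq\frac{|Z|}{m}\sum_{|X|\text{ even}}b_X .
\end{equation}
So $\sum_{X\subseteq Z}(-1)^{|X|}b_X\geq 0$, which is (iii). This proves (\ref{lower}).

For the upper bound, let $y$ be any feasible solution, put $k:=\lfloor\log_qr\rfloor$, and let $E$ be an affine subspace of dimension $k$. The numbers $y\big(f_T\prod_{z\in E\setminus T}(1-f_z)\big)$, $T\subseteq E$, form a probability distribution on the caps in $E$. Hence $\sum_{x\in E}y_{\{x\}}\leq C_k(q)$. Partitioning $V$ into translates of $E$ and using (\ref{EG}), we get $L_{t,r}\leq 3q^{n-\eta k}\leq 3q^n(q/r)^\eta$.
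\end{proof}

In particular, $L_t=q^{n-o(n)}$ whenever $t=o(n/\log n)$. For fixed $q$ and $t$, the density $L_{t,r}/q^n$ lies between two negative powers of $r$, up to constant factors, throughout the range $1\leq r\leq q^n$.

\subsection{Matrix cuts}
Let $K$ be the set of $v\in[0,1]^V$ with $v_x+v_{x'}+v_{x''}\leq 2$ for all distinct collinear points $x,x',x''$. Recall the operator $N_+$ of Lov\'asz and Schrijver \cite{LS}, which is also used in \cite[Chapter 6]{thesis}. A vector $v$ belongs to $N_+(K)$ if there is a symmetric matrix $A$ with diagonal $v$ such that $A-vv^{\mathsf T}$ is positive semidefinite, and such that each column $A_x$ satisfies $A_x\in v_xK$ and $v-A_x\in(1-v_x)K$.

\begin{theorem}\label{cuts}
For all $r\geq 0$, the maximum of $\sum_xv_x$ over $N_+^r(K)$ is at least $q^n/(q(r+5))^{22}$.
\end{theorem}
\begin{proof}
We use the standard comparison of the two hierarchies, cf.\ \cite{GLV}. Let $y$ be optimal for $L_{1,r+3}$. For a product $g=f_T\prod_{z\in Z}(1-f_z)$ with $y(g)>0$, define $v^g_x:=y(gf_x)/y(g)$. We show by induction on $i$ that $v^g\in N_+^i(K)$ when $|T|+|Z|\leq r-i$.

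Let $i=0$. On any three points, the functional $p\mapsto y(gp)/y(g)$ is a probability distribution on the caps, by (ii) and (iii) of (\ref{sdp}). Hence $v^g\in K$.

For $i>0$, put $A_{x,x'}:=y(gf_xf_{x'})/y(g)$. Then $\diag(A)=v^g$, and $A-v^g(v^g)^{\mathsf T}$ is positive semidefinite by (iii). Moreover,
\begin{equation}
A_x=v^g_x\cdot v^{gf_x},\qquad v^g-A_x=(1-v^g_x)\cdot v^{g(1-f_x)} .
\end{equation}
If one of the two scalar factors is zero, then so is the corresponding left-hand side, by the Cauchy--Schwarz inequality. This completes the induction. Now take $g=1$ and $i=r$, and apply Theorem \ref{caps}.
\end{proof}

\section{Further discussion}
The results above concern the strength of a method. They give no new bound on $\Lambda_q(n,d)$ or $C_n(q)$ itself. They show that any improvement of the order in (\ref{sphere}) must come from outside the fixed levels of the hierarchy. They also give a simple explicit instance on which the hierarchy fails badly: the lines of $\F_3^n$ form a $3$-uniform hypergraph on $N$ vertices with stability number $O(N^{0.923})$, while $L_t=N^{1-o(1)}$ for all $t=o(\log N/\log\log N)$.

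Two questions remain open. First, for caps we only know that $L_t/q^n$ lies between $t^{-O(t)}$ and $t^{-\Omega(1)}$, for fixed $q$ and $2\leq t\leq q^n$. We do not know whether a level polynomial in $n$ suffices for a bound of the form (\ref{EG}).

Second, the variables in our programs are indexed by sets of columns of a parity check matrix. In the programs of \cite{Schrijver,GST,thesis} for unrestricted codes, they are indexed by sets of code words. Our proofs do not apply to those programs. It would be interesting to know whether, for fixed minimum distance, their fixed levels also stay within a constant factor of the sphere packing bound.

\end{document}
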